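\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{coro}{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\co}{co}

\begin{document}
\title{Conditional Expectations of Correspondences Given Several $\sigma$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize convexity, compactness and preservation of upper hemicontinuity when the conditional expectations of a correspondence are taken jointly with respect to finitely many $\sigma$-algebras. Under a pairwise compactness condition, which is weaker than pairwise absolute continuity and is void for one $\sigma$-algebra, each property holds exactly when the space has no atom over any single member of the family. For arbitrary families there is one criterion for each dimension, and these criteria all differ: for every $n$, there are two $\sigma$-algebras for which the properties hold in $\bR^n$ and fail in $\bR^{n+1}$. We apply the results to pure strategy equilibria of Bayesian games.
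\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

Let $F$ be a correspondence from an atomless probability space $(T,\cT,\lambda)$ to $\bR^n$, and let $\bG=(\cG_1,\dots,\cG_k)$ be a finite family of sub-$\sigma$-algebras of $\cT$. We study the set $\cI^{\bG}_F$ of all tuples $(E(f|\cG_1),\dots,E(f|\cG_k))$, where $f$ is an integrable selection of $F$. For $k=1$, \citet{DE1976} proved that this set does not change when $F$ is convexified, provided that $\cT$ has no $\cG_1$-atom. \citet{HS2013} showed that the same condition is necessary and sufficient for convexity, for weak compactness and for preservation of upper hemicontinuity.\footnote{See \citet{HS2018} for a later version, \citet{HS2022} for Banach valued correspondences, and \citet{AS2022} for a bang-bang principle. These papers condition on one $\sigma$-algebra at a time.} This paper extends their characterization to every $k$. One cannot do so by passing to $\cG_1\vee\dots\vee\cG_k$, since in typical examples, such as the two coordinates of the unit square, the join is all of $\cT$.

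The obstruction that we work with is an \emph{atom of order $n$}. This is a set on which every function can be approximated by combinations of $n$ fixed functions, with coefficients that are sums of $\cG_i$-measurable functions. Theorem~\ref{thm-general} shows that each regularity property holds in $\bR^n$ if and only if there is no such atom. Our main result, Theorem~\ref{thm-pairwise}, makes this criterion explicit when conditional expectation from $\cG_j$ to $\cG_i$ is compact from $L_\infty$ to $L_1$ for $i\ne j$. In that case all the properties hold, in all dimensions, if and only if $\cT$ has no $\cG_i$-atom for each $i$ separately. The hypothesis concerns only pairs. It covers pairwise independent $\sigma$-algebras, and any finite number of smooth real functions on $\bR^d$ with pairwise independent gradients. Theorem~\ref{thm-hierarchy} shows that for arbitrary families neither this criterion nor any other criterion independent of $n$ is correct, even when $k=2$.

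The closest results for $k\ge2$ that we know of use a linear or product structure. \citet{GKRS1991}, extending work of Lorentz and Kellerer, proved that a function on $\bR^d$ with values in $[0,1]$ has the same $(d-1)$-dimensional marginals as an indicator in finitely many given directions. \citet{CHLS2019} proved a mutual purification theorem for independent atomless types. Theorem~\ref{thm-general} is obtained from the extreme point method of \citet{L1966}, \citet{KR1968} and \citet{K1975}, together with the Fatou-type argument of \citet{HS2013}; the new arguments are in Theorems~\ref{thm-pairwise} and~\ref{thm-hierarchy}. The use of compactness to show that a space of sums is closed is familiar from additive regression \citep{BF1985}. Density of sums $a(x)+b(y)$ is the criterion of \citet{D1964} and \citet{L1965} for extreme doubly stochastic measures, and the phenomenon in the case $n=0$ of Theorem~\ref{thm-hierarchy} goes back to \citet{Lo1982}.

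As an application, we consider Bayesian games with finite actions in which a player's type affects the other players through several channels. We give a necessary and sufficient condition for all such games to have pure strategy equilibria. It allows the channels together to reveal the whole type, which the coarser inter-player information of \citet{HS2013} excludes.

Section~\ref{sec-basics} contains the definitions and Section~\ref{sec-results} the main results. Bayesian games are treated in Section~\ref{sec-games}. All proofs are in Section~\ref{sec-proof}.

\section{Basic Definitions}\label{sec-basics}

Throughout, $(T,\cT,\lambda)$ is a complete atomless probability space, and relations between functions or sets hold up to null sets. For a sub-$\sigma$-algebra $\cG$, we write $L_p^{\cG}$ for the $\cG$-measurable elements of $L_p$.

Correspondences have nonempty values. A correspondence $F$ from $T$ to $\bR^n$ is \emph{measurable} if $\{t\colon F(t)\cap O\neq\emptyset\}\in\cT$ for every open $O$. It is \emph{$p$-integrably bounded} if some $h\in L_p$ satisfies $\|x\|\le h(t)$ for all $x\in F(t)$; we omit $p$ when $p=1$. A \emph{selection} is a measurable $f$ with $f(t)\in F(t)$ almost everywhere. A correspondence $H$ between topological spaces is \emph{upper hemicontinuous} if $\{y\colon H(y)\subseteq O\}$ is open for every open $O$.

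For $\bG=(\cG_1,\dots,\cG_k)$, put $E(f|\bG)=(E(f|\cG_i))_{1\le i\le k}$ and
$$\cI_F^{\bG}=\{E(f|\bG)\colon f\text{ is an integrable selection of }F\}.$$
On $\prod_iL_p^{\cG_i}(T,\bR^n)$, let $w_p$ denote the weak topology if $p<\infty$ and the weak$^*$ topology if $p=\infty$.

A non-null set $D$ is a \emph{$\cG$-atom} if every measurable subset of $D$ has the form $D\cap C$ with $C\in\cG$. To extend this notion, take $\rho\in L_\infty(T,\bR^n)$, and let $V(\bG,\rho)$ be the $L_1$-closure of the set of functions
\begin{equation}\label{eq-sums}
a_1\cdot\rho+\dots+a_k\cdot\rho,\qquad a_i\in L_\infty^{\cG_i}(T,\bR^n).
\end{equation}

\begin{defn}
A non-null set $D$ is a \textbf{$(\bG,\rho)$-atom} if the restrictions to $D$ of the functions \eqref{eq-sums} are dense in $L_1(D)$. It is a \textbf{$\bG$-atom of order $n$} if it is a $(\bG,\rho)$-atom for some $\rho\in L_\infty(T,\bR^n)$.
\end{defn}

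By the Hahn--Banach theorem, $D$ fails to be a $(\bG,\rho)$-atom exactly when there is a function $\varphi$ with
\begin{equation}\label{eq-dual}
0\ne\varphi\in L_\infty,\qquad \varphi=0\text{ off }D,\qquad E(\varphi\rho|\bG)=0.
\end{equation}
Non-null subsets of atoms are atoms, and an atom of order $n$ is also an atom of order $n+1$. For a single $\sigma$-algebra, the $(\cG,1)$-atoms are the $\cG$-atoms. In particular, a $\cG_i$-atom is a $\bG$-atom of every order.

\begin{defn}
The family $\bG$ is \textbf{pairwise compact} if, for all $i\ne j$, the set $\{E(b|\cG_i)\colon b\in L_\infty^{\cG_j},\ \|b\|_\infty\le1\}$ is relatively norm compact in $L_1$. It is \textbf{pairwise absolutely continuous} if, for all $i\ne j$, the image of $\lambda$ on $\cG_i\otimes\cG_j$ under $t\mapsto(t,t)$ has a density with respect to $\lambda|_{\cG_i}\otimes\lambda|_{\cG_j}$.
\end{defn}

The second condition implies the first. Indeed, approximating the density in $L_1$ by finite sums of products shows that $E(\cdot|\cG_i)\colon L_\infty^{\cG_j}\to L_1$ is a norm limit of finite rank operators. The converse fails. Let $\cG_i=\sigma(x+\theta_i)$, where $x$ is uniform on a torus and independent of $(\theta_1,\dots,\theta_k)$. The operators are then convolutions. They are compact whenever the Fourier coefficients of the laws of the $\theta_i-\theta_j$ tend to zero, and such laws can be singular.

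\section{The Main Results}\label{sec-results}

We begin with a characterization that is valid for every finite family.

\begin{thm}\label{thm-general}
Fix $n\ge1$ and $1\le p\le\infty$. The following conditions are equivalent, where all correspondences $F$ take values in $\bR^n$.
\begin{enumerate}
\item $\cT$ has no $\bG$-atom of order $n$.
\item $\cI_F^{\bG}=\cI_{\co F}^{\bG}$ for every measurable, integrably bounded and closed valued $F$.
\item $\cI_F^{\bG}$ is convex for every $F$.
\item $\cI_F^{\bG}$ is $w_p$-compact for every $p$-integrably bounded and closed valued $F$.
\item The correspondence $y\mapsto\cI^{\bG}_{F(\cdot,y)}$ is $w_p$-upper hemicontinuous whenever $Y$ is a metric space and $F$ is a closed valued correspondence on $T\times Y$ such that
\begin{description}
\item[a.] for some $h\in L_p$ and almost all $t$, every $F(t,y)$ lies in the ball of radius $h(t)$;
\item[b.] $F(\cdot,y)$ is measurable for every $y$;
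\item[c.] $F(t,\cdot)$ is upper hemicontinuous for almost all $t$.
\end{description}
\end{enumerate}
\end{thm}

For pairwise compact families, the first condition can be tested on one $\sigma$-algebra at a time.

\begin{thm}\label{thm-pairwise}
Let $\bG$ be pairwise compact. For every $n$ and $p$, each condition in Theorem~\ref{thm-general} holds if and only if $\cT$ has no $\cG_i$-atom for $i=1,\dots,k$. This is automatically the case if $k\ge2$ and every $(T,\cG_i,\lambda)$ is atomless.
\end{thm}

Taking $k=1$ gives Theorems~1--3 and Corollary~1 of \citet{HS2013}, without their assumption that the $\sigma$-algebra is countably generated when $p=\infty$. For $k\ge2$, we obtain a nonlinear version of the marginal theorem of \citet{GKRS1991}, which contains its planar case.

\begin{coro}\label{coro-smooth}
Let $T\subseteq\bR^d$ be open, and let $\lambda$ have a Lebesgue density. Let $\cG_i=\sigma(\pi_i)$, where $\pi_i\colon T\to\bR^{d_i}$ is $C^1$, $d_i\ge1$ and $k\ge2$. If the derivative of $(\pi_i,\pi_j)$ has rank $d_i+d_j$ almost everywhere for all $i\ne j$, then all the conditions in Theorem~\ref{thm-general} hold for all $n$ and $p$.
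\end{coro}

One might hope to drop pairwise compactness from Theorem~\ref{thm-pairwise}, or at least to deduce the vector valued properties from the scalar ones. Both hopes fail.

\begin{thm}\label{thm-hierarchy}
For every $n\ge0$, there are a standard atomless probability space and a pair $\bG=(\cG_1,\cG_2)$ of countably generated $\sigma$-algebras such that
\begin{enumerate}
\item $\cT$ has no $\cG_1$-atom and no $\cG_2$-atom;
\item $\cT$ has no $\bG$-atom of order $n$ (if $n\ge1$);
\item $T$ is a $\bG$-atom of order $n+1$.
\end{enumerate}
Thus, conditions 2--5 of Theorem~\ref{thm-general} all hold in dimensions up to $n$, and all fail in higher dimensions.
\end{thm}

\begin{rmk}
The family in Theorem~\ref{thm-pairwise} has to be finite. On the two-dimensional torus, consider the $\sigma$-algebras generated by $ax+by\bmod1$, where $(a,b)$ is a pair of coprime integers taken up to sign. They are atomless and pairwise independent. The corresponding conditional expectations of $f$ determine all its Fourier coefficients, so convexity fails for $F=\{0,1\}$.
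\end{rmk}

\begin{rmk}
Pairwise compactness is not necessary for the conditions in Theorem~\ref{thm-general}. For $d\ge3$, it fails for the $(d-1)$-dimensional linear marginals of \citet{GKRS1991}. We do not give an explicit hypothesis that covers both that case and Theorem~\ref{thm-pairwise}.
\end{rmk}

\section{Bayesian Games with Several Information Channels}\label{sec-games}

\subsection{Model}

Let $I$ be a finite set of at least two players. A Bayesian game consists of the following data.
\begin{itemize}
\item Player $i$ has a countably generated atomless type space $(T_i,\cT_i,\lambda_i)$ and a finite action set $X_i$. Let $X=\prod_iX_i$.
\item The common prior has marginals $\lambda_i$ and a density $q$ with respect to $\bigotimes_i\lambda_i$.
\item The payoff $u_i(x,\cdot)$ is integrable under the prior for each $x\in X$. The density weighted payoff is $w_i(x,t)=u_i(x,t)q(t)$.
\end{itemize}
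A behavioral strategy $f_i$ is a measurable map from $T_i$ to the simplex over $X_i$. It is pure if its values are vertices. Expected payoffs are
$$U_i(f)=\sum_{x\in X}\int w_i(x,t)\prod_{j}f_j(t_j)(x_j)\rmd\Big(\bigotimes_j\lambda_j\Big)(t),$$
and an equilibrium is a profile $f$ in which each $f_i$ maximizes $U_i(\cdot,f_{-i})$.

For each player $i$, fix a finite family $\bG_i$ of sub-$\sigma$-algebras of $\cT_i$, called the \textbf{channels} of $i$. Fix also a bounded measurable vector function $\rho_i$ on $T_i$ whose first coordinate is $1$, and put $V_i=V(\bG_i,\rho_i)$. Let $\cH$ be the class of games on the given type spaces such that
$$w_j(x,\cdot,t_{-i})\in V_i\quad\text{for all }j\ne i,\ x\in X,\text{ and almost all }t_{-i}.$$
There is no restriction on how a player's payoff depends on her own type. One channel and $\rho_i=1$ give the model of \citet{HS2013}.\footnote{For general action spaces, see \citet{HS2019}. Weights such as $\rho_i$ are used, with one $\sigma$-algebra for each player, by \citet{HSSZ2021}.}

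\subsection{Existence of pure strategy equilibria}

\begin{thm}\label{thm-existence}
If $\cT_i$ has no $(\bG_i,\rho_i)$-atom for each $i\in I$, then every game in $\cH$ has a pure strategy equilibrium. In particular, this holds if each $\bG_i$ is pairwise compact and $\cT_i$ has no atom over any single channel.
\end{thm}

For example, let types be independent, with densities on an open subset of $\bR^2$. Suppose that $t_i$ enters each opponent's payoff through a sum of integrable functions of the indices $\pi_{i1}(t_i),\dots,\pi_{ik}(t_i)$, where $k\ge2$ and the real $C^1$ functions $\pi_{is}$ have pairwise linearly independent gradients almost everywhere. Then a pure strategy equilibrium exists by Corollary~\ref{coro-smooth}. The inter-player information in such a game can be all of $\cT_i$.

The condition in Theorem~\ref{thm-existence} is also necessary, and two actions are enough to show it.

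\begin{thm}\label{thm-necessity}
Suppose that every $V_i$ is infinite dimensional and that some $\cT_i$ has a $(\bG_i,\rho_i)$-atom. Then $\cH$ contains a game with independent types, at most two actions for each player, and no pure strategy equilibrium.
\end{thm}

\subsection{Purification}

We call a pure profile $g$ a \emph{strong purification} of a behavioral profile $f$ if, for every $i$,
\begin{enumerate}
\item $U_i(g)=U_i(f)$, and $U_i(h_i,g_{-i})=U_i(h_i,f_{-i})$ for all behavioral $h_i$;
\item $\int g_i\rmd\lambda_i=\int f_i\rmd\lambda_i$;
\item the action $g_i(t_i)$ lies in the support of $f_i(t_i)$ almost everywhere.
\end{enumerate}

\begin{prop}\label{prop-purification}
If $\cT_i$ has no $(\bG_i,\rho_i)$-atom for each $i\in I$, then every behavioral profile of every game in $\cH$ has a strong purification.
\end{prop}

\section{Appendix}\label{sec-proof}

\subsection{Proofs in Section~\ref{sec-results}}

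\subsubsection{The general characterization}

Let $\Delta$ be the simplex in $\bR^m$ with vertices $e_1,\dots,e_m$.

\begin{lem}\label{lem-extreme}
Let $Z$ be a weak$^*$ closed subspace of $L_\infty(T,\bR^m)$. Suppose that, for every non-null $D$ and all $\ell\ne\ell'$, there is a nonzero bounded $\varphi$ vanishing off $D$ with $\varphi(e_\ell-e_{\ell'})\in Z$. Then for every measurable $\alpha\colon T\to\Delta$ there is a measurable $\beta\colon T\to\{e_1,\dots,e_m\}$ such that $\beta-\alpha\in Z$, and $\beta_\ell=0$ on $\{\alpha_\ell=0\}$ for each $\ell$.
\end{lem}

\begin{proof}
The $\Delta$-valued functions with the last two properties form a nonempty, convex, weak$^*$ compact set. Let $\beta$ be an extreme point. If $\beta$ is not vertex valued, two of its coordinates $\beta_\ell,\beta_{\ell'}$ are at least some $\epsilon>0$ on a non-null set $D$. Take $\varphi$ as in the hypothesis, with $\|\varphi\|_\infty\le\epsilon$. Both functions $\beta\pm\varphi(e_\ell-e_{\ell'})$ belong to the set, a contradiction.
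\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
\emph{Condition 1 implies 2 and 3.} Given $f_1,\dots,f_m\in L_1(T,\bR^n)$, let
$$Z=\Big\{\gamma\in L_\infty(T,\bR^m)\colon E\Big(\sum_\ell\gamma_\ell f_\ell\,\Big|\,\bG\Big)=0\Big\}.$$
This subspace is weak$^*$ closed. To verify the hypothesis of Lemma~\ref{lem-extreme}, shrink $D$ until $\rho=\one_D(f_\ell-f_{\ell'})$ is bounded, and use \eqref{eq-dual}. Hence, for every measurable $\alpha\colon T\to\Delta$, some selection $g$ of $\{f_1,\dots,f_m\}$ satisfies $E(g|\bG)=E(\sum_\ell\alpha_\ell f_\ell|\bG)$. The case $m=2$ gives 3. If $F$ is as in 2, every selection of $\co F$ has the form $\sum_{\ell=1}^{n+1}\alpha_\ell f_\ell$ with selections $f_\ell$ of $F$, by the measurable Carath\'eodory theorem \citep[Theorem IV.11]{CV1977}. This gives 2.

\emph{Condition 2 implies 4 and 5.} Let $h\in L_p$ be the bound, and let $J=\{f\colon\|f(t)\|\le h(t)\text{ a.e.}\}$. This set is weakly compact in $L_p$ if $p<\infty$, and weak$^*$ compact if $p=\infty$. Its image under $E(\cdot|\bG)$ is therefore $w_p$-compact. On that image, $w_p$ coincides with the coarser Hausdorff topology $w_1$. We may thus assume that $p=1$.

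Any sequence $(f_m)$ in $J$ has a subsequence, denoted in the same way, that converges weakly to some $f$. Let $L(t)$ be the set of limit points of $(f_m(t))$. Then $L$ is measurable, compact valued and integrably bounded. By Mazur's theorem,
$$f(t)\in\bigcap_M\overline{\co}\{f_m(t)\colon m\ge M\}=\co L(t)\quad\text{a.e.},$$
where the equality holds for every bounded sequence in $\bR^n$. By 2, there is a selection $g$ of $L$ with $E(g|\bG)=E(f|\bG)$. Thus $E(f_m|\bG)\to E(g|\bG)$ weakly.

If the $f_m$ are selections of a closed valued $F$, so is $g$. The Eberlein--\v Smulian theorem now gives 4. If 5 failed, there would be $y_m\to y$, a weakly open set $O\supseteq\cI^{\bG}_{F(\cdot,y)}$ and selections $f_m$ of $F(\cdot,y_m)$ with $E(f_m|\bG)\notin O$. Then $E(g|\bG)\notin O$. But $L(t)\subseteq F(t,y)$ almost everywhere by upper hemicontinuity and closedness, so $g$ is a selection of $F(\cdot,y)$, a contradiction.

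\emph{Each of 2--5 implies 1.} Let $D$ be a $(\bG,\rho)$-atom with $\rho\in L_\infty(T,\bR^n)$. By \eqref{eq-dual}, the map $\Phi(\varphi)=E(\varphi\rho|\bG)$ is injective on $L_\infty(D)$. It is also continuous from the weak$^*$ topology to $w_p$. For $F_0=\{0,\one_D\rho\}$, we have $\cI^{\bG}_{F_0}=\{\Phi(\one_B)\colon B\subseteq D\}$. This set does not contain $h_0=\Phi(\frac12\one_D)$, so 2 and 3 fail. Since $\lambda$ is atomless, a Rademacher sequence on $D$ gives non-null sets $B_m\subseteq D$ with $\one_{B_m}\to\frac12\one_D$ weak$^*$. Then $\Phi(\one_{B_m})\to h_0$, so 4 fails.

Finally, let $Y=\{0\}\cup\{1/m\colon m\ge1\}$, $F(\cdot,0)=F_0$ and $F(\cdot,1/m)=\{(1+1/m)\one_{B_m}\rho\}$. Conditions a--c hold. The points $h_m=\Phi((1+1/m)\one_{B_m})$ converge to $h_0$, and by injectivity none lies in $\cI^{\bG}_{F_0}$. The complement of the compact set $\{h_m\colon m\ge0\}$ is an open set that contains $\cI^{\bG}_{F_0}$ and misses every $\cI^{\bG}_{F(\cdot,1/m)}$. Hence 5 fails.
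\end{proof}

\subsubsection{Pairwise compact families}

We shall shrink a supposed atom until the map $(a_i)\mapsto\sum_ia_i\cdot\rho$ has closed range in $L_2$. Lemma~\ref{lem-compact} controls the off-diagonal blocks of its Gram operator. Lemmas~\ref{lem-core} and~\ref{lem-gram} control the diagonal blocks.

We use two classical facts. By Grothendieck's theorem \citep[Section 2]{P2012}, for a bounded bilinear form $\beta$ on a product of two $L_\infty$ spaces there are positive functionals $\mu,\nu$ of norm one such that
$$|\beta(a,b)|\le K_G\|\beta\|\,\mu(a^2)^{1/2}\nu(b^2)^{1/2},$$
where $K_G$ is a universal constant. By \citet{YH1952}, a positive functional on $L_\infty$ is the sum of a nonnegative $L_1$ density and a positive functional that is carried by sets of arbitrarily small measure.

\begin{lem}\label{lem-compact}
Let $\bG$ be pairwise compact. Every non-null set has a non-null subset $D$ with the following property. For all $i\ne j$ and all bounded $u$ vanishing off $D$, the operator $P_ub=E(ub|\cG_i)$ is compact from $L_2^{\cG_j}$ to $L_2^{\cG_i}$.
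\end{lem}

\begin{proof}
Fix $i\ne j$ and $\epsilon>0$. As there are finitely many pairs, it suffices to find $A\in\cG_i$ and $A'\in\cG_j$, each of measure at least $1-\epsilon$, such that $P_u$ is compact whenever $u$ is bounded and vanishes off $A\cap A'$.

Conditional expectations on finite subalgebras of $\cG_i$ approximate the identity uniformly on compact subsets of $L_1^{\cG_i}$. Hence, for each $m\ge1$, there is a finite $\cF_m\subseteq\cG_i$ such that the form
$$\beta_m(a,b)=\int a\,[E(b|\cG_i)-E(b|\cF_m)]\rmd\lambda$$
has norm at most $8^{-m}$ on $L_\infty^{\cG_i}\times L_\infty^{\cG_j}$. Let $\mu_m,\nu_m$ be given by Grothendieck's theorem. By the Yosida--Hewitt decomposition and Markov's inequality, $\mu_m\le2^{m+1}\epsilon^{-1}\lambda$ outside a $\cG_i$-set of measure at most $\epsilon2^{-m}$. Let $A$ be the complement of the union of these sets, and define $A'$ in the same way from the $\nu_m$. For bounded $a,b$ vanishing off $A,A'$ respectively,
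$$|\beta_m(a,b)|\le2K_G\epsilon^{-1}4^{-m}\|a\|_2\|b\|_2.$$
Thus $Q=P_{\one_{A\cap A'}}$ is the norm limit of the finite rank operators $b\mapsto\one_AE(\one_{A'}b|\cF_m)$, and is compact.

Let $a$ and $b$ range over the unit balls of $L_2^{\cG_i}$ and $L_2^{\cG_j}$. For $N\in\cT$ and $R>0$,
$$\int_{N\cap A\cap A'}|ab|\rmd\lambda\le R^2\lambda(N)+\big\|\one_{\{|a|>R\}}Q(|b|)\big\|_2+\big\|\one_{\{|b|>R\}}Q^*(|a|)\big\|_2.$$
The sets $\{|a|>R\}$ and $\{|b|>R\}$ have measure at most $R^{-2}$, and $Q,Q^*$ are compact. So the last two terms tend to zero uniformly as $R\to\infty$. The functions $\one_{A\cap A'}ab$ are therefore uniformly integrable. It follows that $\|P_{u_m}-P_u\|\to0$ whenever the $u_m$ are uniformly bounded, vanish off $A\cap A'$, and converge to $u$ in measure.

Replacing $u$ by $E(u|\cG_i\vee\cG_j)$ does not change $P_u$. After this replacement, $u$ is such a limit of linear combinations of indicators $\one_{C\cap C'}$, with $C\in\cG_i$, $C\subseteq A$ and $C'\in\cG_j$, $C'\subseteq A'$. Each operator $P_{\one_{C\cap C'}}=\one_CQ\one_{C'}$ is compact, and hence so is $P_u$.
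\end{proof}

The next lemma is the measure-theoretic form of repeatedly deleting vertices of small degree from a graph.

\begin{lem}\label{lem-core}
If $\lambda(D)>k\epsilon>0$, there is a non-null $B\subseteq D$ such that $E(\one_B|\cG_i)$ takes values in $\{0\}\cup[\epsilon,1]$ for every $i$.
\end{lem}

\begin{proof}
Let $B_0=D$. At step $m\ge1$, take $i\equiv m\pmod k$, and put
$$R_m=\{0<E(\one_{B_{m-1}}|\cG_i)<\epsilon\},\qquad B_m=B_{m-1}\setminus R_m.$$
This step removes measure at most $\epsilon\lambda(R_m)$. Afterwards, $E(\one_{B_m}|\cG_i)$ vanishes on $R_m$ and takes values in $\{0\}\cup[\epsilon,1]$. Since the $B_m$ decrease, the sets $R_m$ belonging to a fixed $i$ are disjoint. Hence $B=\bigcap_mB_m$ has measure at least $\lambda(D)-k\epsilon$. The assertion on $E(\one_B|\cG_i)$ follows by monotone convergence along $m\equiv i$.
\end{proof}

\begin{lem}\label{lem-gram}
Let $D$ be non-null, and let $\rho\in L_\infty(T,\bR^n)$ have a coordinate equal to $1$. There are a non-null $B\subseteq D$, a number $\delta>0$, and vectors $\rho^1,\dots,\rho^k$, with $\rho^i$ made of $n_i\ge1$ of the coordinates of $\rho$, such that for each $i$:
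\begin{description}
\item[a.] on $B$, every coordinate of $\rho$ equals $a\cdot\rho^i$ for some $a\in L_\infty^{\cG_i}(T,\bR^{n_i})$;
\item[b.] all eigenvalues of $\Gamma_i=E(\one_B\rho^i(\rho^i)^\top|\cG_i)$ are at least $\delta$ on the set $S_i=\{E(\one_B|\cG_i)>0\}$.
\end{description}
\end{lem}

\begin{proof}
Among all non-null subsets of $D$ and all subvectors $\rho^i$ that satisfy property a on that subset, choose one system with $\sum_in_i$ minimal. Call the subset $D$ again. Then
\begin{equation}\label{eq-independent}
\lambda(D\cap\{a\cdot\rho^i=0\})=0\quad\text{for every $\cG_i$-measurable unit vector field }a.
\end{equation}
Otherwise, on a non-null part of this set, some $|a_\ell|$ is at least $n_i^{-1/2}$. There $\rho^i_\ell$ is a combination of the remaining coordinates with bounded $\cG_i$-measurable coefficients. It could then be dropped, contrary to minimality. (If $n_i=1$, we would get $\rho=0$ on that part, which is impossible.)

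Let $\mu_i(t,\cdot)$ be a regular version of $\lambda(D\cap\{\rho^i\in\cdot\}\,|\,\cG_i)(t)$. The function $(t,v)\mapsto\mu_i(t,v^\perp)$ is jointly measurable. Suppose that, for a non-null set of $t$, it is positive at some unit vector $v$. The measurable projection and selection theorems \citep[Chapter III]{CV1977} then give a $\cG_i$-measurable unit vector field $a$ with $\int\mu_i(t,a(t)^\perp)\rmd\lambda(t)>0$. This contradicts \eqref{eq-independent}. Hence, for almost all $t$, the measure $\mu_i(t,\cdot)$ vanishes on every hyperplane through the origin.

For $s>0$, put
$$\theta_i(t,s)=\sup_{\|v\|=1}\mu_i(t,\{x\colon|v\cdot x|<s\}).$$
By lower semicontinuity in $v$, the supremum can be taken over a countable dense set, so $\theta_i(\cdot,s)$ is $\cG_i$-measurable. If $v_m\to v$ and $s_m\to0$, the upper limit of the sets $\{x\colon|v_m\cdot x|<s_m\}$ lies in $v^\perp$. By compactness of the sphere, $\theta_i(t,s)\to0$ as $s\to0$ for almost all $t$.

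Fix $0<\epsilon<\lambda(D)/k$. Choose $s$ so small that $D\cap\bigcap_i\{\theta_i(\cdot,s)\le\epsilon/2\}$ has measure greater than $k\epsilon$, and apply Lemma~\ref{lem-core} to this set to obtain $B$. The $\cG_i$-set $\{\theta_i(\cdot,s)\le\epsilon/2\}$ contains $B$, and therefore contains $S_i$. On $S_i$, for each unit vector $v$,
$$v^\top\Gamma_iv\ge s^2\big(E(\one_B|\cG_i)-\theta_i(\cdot,s)\big)\ge s^2\epsilon/2.$$
Letting $v$ run through a countable dense set gives b with $\delta=s^2\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pairwise}]
A $\cG_i$-atom is a $\bG$-atom of every order, which proves necessity. For sufficiency, suppose that $\cT$ has no $\cG_i$-atom for each $i$, but that $D$ is a $(\bG,\rho)$-atom. We may adjoin the constant $1$ to the coordinates of $\rho$.

By \citet[Theorem 1.2]{DE1976}, condition 2 of Theorem~\ref{thm-general} holds for each single $\cG_i$, in every dimension. Applied to the constant correspondence $\{e_1,\dots,e_m\}$, it gives a partition of $T$ into $m$ sets of conditional probability $1/m$ given $\cG_i$. Let $\cP_m$ be the common refinement of these $k$ partitions. Then
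\begin{equation}\label{eq-small}
E(\one_P|\cG_i)\le1/m\qquad\text{for all }P\in\cP_m\text{ and all }i.
\end{equation}
Since $D$ is an atom, each $\one_P$ is the almost everywhere limit on $D$ of a sequence of functions \eqref{eq-sums}. There are only countably many cells $P$ in all. By Egorov's theorem, we can shrink $D$ so that each of these sequences converges uniformly on $D$. Shrink $D$ again by Lemma~\ref{lem-compact}, and then take $B,\rho^i,\Gamma_i,S_i$ from Lemma~\ref{lem-gram}.

Let $H=\bigoplus_iL_2^{\cG_i}(S_i,\bR^{n_i})$, and define $\Lambda\colon H\to L_2(B)$ by
$$\Lambda a=\one_B\sum_ia_i\cdot\rho^i.$$
Its adjoint is $\Lambda^*\varphi=(E(\varphi\rho^i|\cG_i))_i$. The diagonal blocks of $\Lambda^*\Lambda$ are the multiplications by $\Gamma_i$, which are invertible by Lemma~\ref{lem-gram}b. The entries of the off-diagonal blocks are operators $P_u$ with $u=\one_B\rho^i_\ell\rho^j_{\ell'}$, which are compact by Lemma~\ref{lem-compact}. Thus $\Lambda^*\Lambda$ is Fredholm, and there is $c>0$ such that $\|\Lambda^*\Lambda a\|\ge c\|a\|$ for all $a\perp\ker\Lambda$. It follows that $\Lambda$ has closed range. With $M=\|\Lambda\|/c$, it also follows that
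\begin{equation}\label{eq-range}
\|\varphi\|_2\le M\|\Lambda^*\varphi\|\qquad\text{for all $\varphi$ in the range of $\Lambda$.}
\end{equation}

By Lemma~\ref{lem-gram}a, the range contains the restriction to $B$ of every function \eqref{eq-sums}. Being closed, it contains every $\one_{B\cap P}$. For each $m$, choose $P\in\cP_m$ with $\lambda(B\cap P)>0$. By \eqref{eq-range} and \eqref{eq-small},
$$\lambda(B\cap P)\le M^2\|\rho\|_\infty^2\sum_i\int E(\one_{B\cap P}|\cG_i)^2\rmd\lambda\le\frac{kM^2\|\rho\|_\infty^2}{m}\,\lambda(B\cap P).$$
This is false for large $m$. Hence there is no atom of any order, and Theorem~\ref{thm-general} applies.

For the last assertion, suppose that $D$ is a $\cG_i$-atom, and shrink it by Lemma~\ref{lem-compact}. Take $j\ne i$. As $\cG_j$ is atomless, there is an orthonormal sequence $(r_m)$ of $\cG_j$-measurable functions with values $\pm1$. On $D$, each $r_m$ equals a $\cG_i$-measurable function $s_m$ with values $\pm1$. Compactness gives
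$$\lambda(D)=\int s_mE(\one_Dr_m|\cG_i)\rmd\lambda\to0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro-smooth}]
Near each point where its derivative has full rank, $(\pi_i,\pi_j)$ is a coordinate projection after a $C^1$ change of variables. Its law therefore has a Lebesgue density. Such a law has atomless marginals and is absolutely continuous with respect to their product. So $\bG$ is pairwise compact, and Theorem~\ref{thm-pairwise} applies.
\end{proof}

\subsubsection{Dependence on the dimension}

\begin{proof}[Proof of Theorem~\ref{thm-hierarchy}]
\emph{Step 1: the space.} Let
$$T=[0,1)\times[0,1)\times\prod_{m\ge1}[0,1)^{n+1},$$
with the completed product of Lebesgue measures. Write $t=(x,z,y)$, $y=(y_m)_{m\ge1}$ and $y_{<m}=(y_1,\dots,y_{m-1})$. List all monomials in the coordinates of $t$, allowing repetitions, so that the $m$-th one involves only $x,z,y_{<m}$. Let $g_m$ be $2^{-m}$ times the $m$-th monomial. Then $0\le g_m\le2^{-m}$, and the $g_m$ span a dense subspace of $L_1$. Put
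$$v(x)=(1,x,\dots,x^n),\qquad b_m(t)=y_m\cdot v(x)-g_m(x,z,y_{<m}),$$
$$\cG_1=\sigma(x,b_1,b_2,\dots),\qquad\cG_2=\sigma(z,y).$$
Each $g_m=y_m\cdot v(x)-b_m$ has the form \eqref{eq-sums} with $\rho=v(x)$. Hence $T$ is a $\bG$-atom of order $n+1$. There is no $\cG_2$-atom: on such a set, $x$ would be a Borel function of $(z,y)$, and the graph of such a function is null.

\emph{Step 2: a grid of transformations.} Let $q=n^2+n+2$, $0<\xi<1/(n+1)$ and $0<\zeta<1/q$. For $0\le i\le n$ and $0\le r<q$, put
$$x_i=x+i\xi\bmod1,\qquad z_r=z+r\zeta\bmod1.$$
Define $d^r_m\in\bR^{n+1}$ and $y_m^r\in[0,1)^{n+1}$ recursively in $m$ by
\begin{align}
d_m^r\cdot v(x_i)&=g_m(x_i,z_r,y^r_{<m})-g_m(x_i,z,y_{<m})\qquad(0\le i\le n),\label{eq-interpolate}\\
y_m^r&=y_m+d_m^r\bmod1.\notag
\end{align}
The points $x_i$ are at mutual distance at least $\xi$. So the Vandermonde system \eqref{eq-interpolate} has a unique solution, and its inverse matrix is bounded in terms of $\xi$ and $n$ alone. In particular, $\|d_m^r\|_1\le C_\xi2^{-m}$, where $\|\cdot\|_1$ is the sum of the absolute values of the coordinates. Note that $d_m^r$ depends only on $x,z,y_{<m}$, and that $y^0=y$.

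Put $\tau_{ir}(t)=(x_i,z_r,y^r)$. For fixed $(x,z)$, the map $y\mapsto y^r$ translates each $y_m$ modulo $1$ by a function of $y_{<m}$. It can be inverted recursively, and it preserves the product measure by Fubini's theorem. Thus $\tau_{ir}$ is a measure preserving Borel automorphism of $T$.

Let $W$ be the set on which $y_m+d_m^r\in[0,1)^{n+1}$ for all $m$ and $r$. On $W$, equation \eqref{eq-interpolate} says that $b_m\circ\tau_{ir}=b_m\circ\tau_{i0}$. Consequently, for $t\in W$,
\begin{equation}\label{eq-grid}
a(\tau_{ir}t)=a(\tau_{i0}t)\ \text{ if $a$ is $\cG_1$-measurable},\qquad
a(\tau_{ir}t)=a(\tau_{0r}t)\ \text{ if $a$ is $\cG_2$-measurable}.
\end{equation}

\emph{Step 3: every non-null set contains a grid.} Let $D$ be a non-null Borel set. The maps $\tau_{i0}$ are translations in $x$ and do not depend on $\zeta$. By continuity of translation in $L_1$, we can fix $\xi$ so that $\bigcap_i\tau_{i0}^{-1}(D)$ is non-null.

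Now let $\zeta\to0$. At every $t$ for which all coordinates of $y$ are positive, induction on $m$ in \eqref{eq-interpolate} gives $d_m^r\to0$ and $y_m^r\to y_m$. Since $y_m$ is uniform and independent of $d_m^r$,
$$\lambda(T\setminus W)\le\sum_{m,r}\int\|d_m^r\|_1\rmd\lambda\to0$$
by dominated convergence. Moreover, $\tau_{ir}\to\tau_{i0}$ almost everywhere, and all these maps preserve $\lambda$. Approximating $\one_D$ in $L_1$ by polynomials, we get $\one_D\circ\tau_{ir}\to\one_D\circ\tau_{i0}$ in $L_1$. For small $\zeta$, the set
$$B=W\cap\bigcap_{i,r}\tau_{ir}^{-1}(D)$$
is therefore non-null. Shrink $B$ so that $x$ and $z$ range over intervals shorter than $\xi$ and $\zeta$ respectively. The sets $\tau_{ir}(B)$ are then pairwise disjoint subsets of $D$.

\emph{Step 4: conclusion.} By \eqref{eq-grid}, the nonzero function $\one_{\tau_{00}(B)}-\one_{\tau_{01}(B)}$ has zero conditional expectation given $\cG_1$. So $D$ is not a $\cG_1$-atom.

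Let $n\ge1$, and let $\rho\colon T\to\bR^n$ be bounded and Borel. For $t\in B$, consider the linear system
$$\sum_rc_{ir}\,\rho(\tau_{ir}t)=0\quad(0\le i\le n),\qquad\sum_ic_{ir}\,\rho(\tau_{ir}t)=0\quad(0\le r<q).$$
It has $(n+1)q$ unknowns and $n(n+1)+nq$ scalar equations. As $q>n(n+1)$, there is a solution $c(t)$ of norm one. It can be chosen measurably, for instance by normalizing the first nonzero column of the orthogonal projection onto the solution space. Define $\varphi(\tau_{ir}t)=c_{ir}(t)$ for $t\in B$, and $\varphi=0$ elsewhere. Then $\varphi$ is bounded, nonzero, and vanishes off $D$. For a bounded $\cG_1$-measurable $a$, \eqref{eq-grid} gives
$$\int a\varphi\rho\rmd\lambda=\int_B\sum_ia(\tau_{i0}t)\sum_rc_{ir}(t)\rho(\tau_{ir}t)\rmd\lambda(t)=0.$$
The second group of equations gives the same result for $\cG_2$-measurable $a$. Thus \eqref{eq-dual} holds, and $D$ is not a $(\bG,\rho)$-atom.
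\end{proof}

\subsection{Proofs in Section~\ref{sec-games}}

We apply the preceding results to the completions of the type spaces, and take measurable versions of the resulting functions.

\begin{proof}[Proof of Proposition~\ref{prop-purification}]
Fix $f$ and a player $i$. Define an integrable function $R_i\colon T_i\to\bR^{X_i}$ by
$$R_i(t_i)(x_i)=\sum_{x_{-i}}\int w_i(x,t)\prod_{j\ne i}f_j(t_j)(x_j)\rmd\Big(\bigotimes_{j\ne i}\lambda_j\Big)(t_{-i}).$$
Let $Z$ consist of those $\gamma\in L_\infty(T_i,\bR^{X_i})$ whose coordinates all annihilate $V_i$ and which satisfy $\int\gamma\cdot R_i\rmd\lambda_i=0$. This subspace is weak$^*$ closed. To verify the hypothesis of Lemma~\ref{lem-extreme}, split $D$ into two non-null sets. By \eqref{eq-dual}, each carries a nonzero bounded function that annihilates $V_i$. Some nontrivial combination $\varphi$ of these two functions also satisfies the single equation $\int\varphi\,(e_\ell-e_{\ell'})\cdot R_i\rmd\lambda_i=0$.

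Lemma~\ref{lem-extreme} gives a pure strategy $g_i$ with $g_i-f_i\in Z$ that uses only actions in the support of $f_i$. Since $1\in V_i$, we have $\int g_i\rmd\lambda_i=\int f_i\rmd\lambda_i$. The condition on $R_i$ says that $U_i(g_i,f_{-i})=U_i(f)$.

For $j\ne i$, the function $w_j(x,\cdot,t_{-i})$ lies in $V_i$. By Fubini's theorem, replacing $f_i$ with $g_i$ leaves $U_j$ unchanged, whatever strategies the other players use. Replacing the opponents' strategies one at a time gives $U_j(h_j,g_{-j})=U_j(h_j,f_{-j})$ for all $h_j$. In particular, $U_j(g)=U_j(g_j,f_{-j})=U_j(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-existence}]
A game with finite actions, integrable payoffs and a prior that is absolutely continuous with respect to the product of its marginals has a behavioral equilibrium \citep{MW1985,B1988}. A strong purification of this equilibrium is a pure strategy equilibrium. The last assertion follows from Theorem~\ref{thm-pairwise}.
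\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-necessity}]
Relabel the players so that $D\subseteq T_1$ is a $(\bG_1,\rho_1)$-atom. Since $V_1$ is separable, there are $\phi_m\in V_1$ with $|\phi_m|\le1$ whose span is dense in $V_1$. Since $V_2$ is infinite dimensional and its bounded elements are dense, there are nonzero, pairwise orthogonal $\psi_m\in V_2$ with $|\psi_m|\le1$. Put
$$K(t_1,t_2)=\sum_{m\ge1}2^{-m}\phi_m(t_1)\psi_m(t_2),\qquad c(t_2)=\int_{T_1\setminus D}K(t_1,t_2)\rmd\lambda_1(t_1).$$
Let types be independent. Players $1$ and $2$ have actions $\pm1$ and payoffs
$$u_1=x_1x_2K(t_1,t_2)+2x_1\one_{T_1\setminus D}(t_1),\qquad u_2=-x_1x_2K(t_1,t_2)+x_2c(t_2).$$
Every other player has one action and payoff zero. Each $V_i$ contains the constants, so this game belongs to $\cH$.

Suppose that $f$ is a pure strategy equilibrium, and regard $f_1,f_2$ as functions with values $\pm1$. Since $|K|\le1$, we have $f_1=1$ off $D$. Let $\varphi=\one_Df_1$ and
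$$L(t_2)=\int K(t_1,t_2)\varphi(t_1)\rmd\lambda_1(t_1)=\sum_m2^{-m}\Big(\int\phi_m\varphi\rmd\lambda_1\Big)\psi_m(t_2).$$
Player $2$ receives $-\int Lh\rmd\lambda_2$ from a pure strategy $h$. Optimality therefore gives $\int Lf_2\rmd\lambda_2=-\int|L|\rmd\lambda_2$. By reversing her action on $D$, player $1$ gains $2\int|L|\rmd\lambda_2$. Hence $L=0$, and orthogonality gives $\int\phi_m\varphi\rmd\lambda_1=0$ for every $m$. Thus $\varphi$ annihilates $V_1$, while $|\varphi|=\one_D$. By \eqref{eq-dual}, this contradicts the choice of $D$.
\end{proof}

\end{document}
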